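\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newtheorem{Def}[The]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\db}{\bar\partial}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Transcendental Morse Inequalities on Twistor Spaces\\[1mm] and on Threefolds Covered by Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} Demailly conjectured that a smooth closed real $(1,1)$-form $\alpha$ on a compact complex manifold $X$ is cohomologous to a K\"ahler current as soon as $\int_{X(\alpha,\leq 1)}\alpha^n>0$, whether or not its class is rational. We prove this, together with the predicted volume bound, for the twistor space of every compact anti-self-dual four-manifold. No K\"ahler hypothesis is made, and $X$ need not carry any non-constant meromorphic function. For two larger classes of threefolds, those swept out by $K_X$-negative curves and those fibred over an arbitrary compact surface, we obtain a closed positive current in the class of $\alpha$ whose absolutely continuous Monge-Amp\`ere mass is at least the Morse integral. The proofs use the compact curves of $X$ to confine the non-integrability of asymptotically holomorphic line bundles to an arbitrarily small neighbourhood of an analytic set.}

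\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $dd^c=\frac{i}{2\pi}\partial\db$. Given a smooth $d$-closed real $(1,1)$-form $\alpha$, write $X(\alpha,q)$ for the open set on which $\alpha$ is non-degenerate of index $q$. Put
$$\Mo_q(\alpha):=\int_{X(\alpha,q)}(-1)^q\alpha^n,\qquad \Mo(\alpha):=\Mo_0(\alpha)-\Mo_1(\alpha)=\int_{X(\alpha,\leq1)}\alpha^n.$$
The Bott-Chern class of $\alpha$ is denoted by $\{\alpha\}$. A {\it K\"ahler current} is a closed $(1,1)$-current that dominates a Hermitian metric. The {\it volume} $\mbox{Vol}\{\alpha\}$ is the supremum of $\int T^n$, taken over the smooth locus of $T$, for K\"ahler currents $T\in\{\alpha\}$ with logarithmic poles. It is zero if there are none.

\begin{Conj}[Demailly, see {[BDPP13, Conjecture 10.1]}]\label{conj}
If $\Mo(\alpha)>0$, then $\{\alpha\}$ contains a K\"ahler current and $\mbox{\rm Vol}\{\alpha\}\geq\Mo(\alpha)$.
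\end{Conj}

For the curvature form of a holomorphic line bundle, this follows from the holomorphic Morse inequalities [Dem85]. A manifold carries a K\"ahler current exactly when it is bimeromorphic to a K\"ahler manifold, that is, when it lies in the {\it class} $\mathcal C$ [DP04]. So, outside the class $\mathcal C$, the conjecture asserts that $\Mo(\alpha)\leq 0$ for every $\alpha$. This is the part that would make it a criterion for membership of $\mathcal C$, as intended in [Pop13], and it is the part studied here.

\subsection{Earlier results}

Laeng [Lae02] approximated the multiples $k\alpha$ by curvature forms of smooth line bundles $L_k$ whose $(0,1)$-connections $\db_k$ have small but non-zero square. He showed that $\Mo(\alpha)>0$ yields many sections with $\|\db_ks\|\ll\|s\|$. Popovici [Pop13] obtained peak sections and approximately holomorphic embeddings from these bundles when $\alpha>0$. The obstacle in general is that an estimate $\|\db_ks\|\ll\|s\|$ does not survive a change of weight $e^{-k\varphi}$.

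On K\"ahler manifolds, the weaker statement concerning differences of nef classes is now a theorem of Tosatti [Tos26], after [Pop16] and [WN19]. The work closest to ours is that of Liu, Ma, Marinescu and Qin [LMMQ26]. They prove Conjecture \ref{conj} for class $\mathcal C$ manifolds of dimension at most three, and for all class $\mathcal C$ manifolds under a non-vanishing hypothesis. They also prove the following case, which we use for the volume bound.

\begin{The}[{[LMMQ26, Theorem 0.4]}]\label{moish}
Conjecture \ref{conj} holds on Moishezon manifolds.
\end{The}

Their method is to establish the comparison inequality
\begin{equation}\tag{C}
\Mo(\alpha)\leq\Mo_0(\alpha+dd^c\varphi)\qquad\mbox{for all } \alpha \mbox{ and all }\varphi\in C^\infty(X,\R).
\end{equation}
They do so by moving $\db_k^2$ close to a divisor, possibly on a projective bundle over a modification of $X$. The divisor comes from projectivity or from hard Lefschetz theorems, neither of which is available outside the class $\mathcal C$.

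\subsection{Results obtained in this paper}

Let $(M,g)$ be a compact connected oriented Riemannian four-manifold that is {\it anti-self-dual}, meaning that $W^+=0$. Its twistor space $Z$ is a compact complex threefold [AHS78]. By [Tau92], every compact oriented four-manifold acquires such a metric after taking the connected sum with enough copies of $\overline{\Proj}^2$. By [Cam91], $Z$ can be in the class $\mathcal C$ only if $M$ is homeomorphic to $S^4$ or to a connected sum of copies of $\overline{\Proj}^2$. Harmonic anti-self-dual forms on $M$ pull back to closed $(1,1)$-forms on $Z$. When $b_+(M)>0$, these need not be limits of $(1,1)$-forms with rational classes.

\begin{The}\label{A}
Let $X$ be bimeromorphic to the twistor space of a compact anti-self-dual four-manifold. If $\Mo(\alpha)>0$, then $X$ is Moishezon, $\{\alpha\}$ contains a K\"ahler current and $\mbox{\rm Vol}\{\alpha\}\geq\Mo(\alpha)$. Thus Conjecture \ref{conj} holds on $X$.
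\end{The}

In dimension three, $\Mo(\alpha)-\Mo(-\alpha)=\int_X\alpha^3$. Applying the theorem to $\pm\alpha$ gives

\begin{Cor}
On a non-Moishezon twistor space $Z$, every smooth closed real $(1,1)$-form $\alpha$ satisfies $\Mo(\alpha)\leq\min\,(0,\int_Z\alpha^3)$.
\end{Cor}

The main step applies more widely.

\begin{Def}\label{swept}
A threefold $X$ is {\bf swept out by $K$-negative curves} if for every $x\in X$ there are a proper holomorphic submersion $\mathcal Y\to\Delta^m$ onto a polydisc, with connected one-dimensional fibres, and a holomorphic map $F:\mathcal Y\to X$ such that:

$(i)$ $F^\star K_X$ has negative degree on the fibres;

$(ii)$ $F$ is a submersion at some point of $F^{-1}(x)$.
\end{Def}

This holds if a free rational curve passes through every point. In particular it holds for twistor spaces, whose fibres are rational curves with normal bundle $\Oo(1)^{\oplus2}$. The families of curves are not required to be compact, and for a non-Moishezon twistor space the family of twistor lines is not.

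\begin{The}\label{B}
Let $X$ be a compact complex threefold that is the image, under a dominant meromorphic map, of a compact threefold $X_0$ such that

$(a)$ $X_0$ is swept out by $K$-negative curves, or

$(b)$ $X_0$ has a dominant meromorphic map onto a compact complex surface.

\noindent Then {\rm (C)} holds on $X$. Moreover, if $\Mo(\alpha)>0$ and $\nu$ is a smooth positive volume form of total mass $\Mo(\alpha)$, there is a closed positive current $T\in\{\alpha\}$ whose absolutely continuous part satisfies $T_{ac}^3\geq\nu$ almost everywhere.
\end{The}

We do not settle Conjecture \ref{conj} in general, not even in dimension three. Theorem \ref{B} gives the conjectured inequality with the volume understood as in [Bou02], namely as the supremum of $\int_XT_{ac}^n$ over the positive currents of the class. We pass from there to a K\"ahler current only in the twistor case.

Section \ref{sec:sections} proves (C) on any compact complex manifold whose $H^2(X,\Oo)$ can be supported near an analytic set. The idea of using a non-negative weight that vanishes on the support of $\db_k^2$ is taken from [LMMQ26], as is the passage through projective bundles. We give a short Hilbert space proof that needs no K\"ahler metric. Section \ref{sec:curves} contains the new geometric input, which derives the support condition from compact curves instead of Hodge theory. The current $T$ is produced in section \ref{sec:current}, and Theorem \ref{A} is proved in section \ref{sec:twistor}.

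\section{Preliminaries}

\subsection{Spectral asymptotics in the non-integrable case}

Fix a Hermitian metric on $X$. Let $L$ be a smooth Hermitian line bundle with a unitary connection $D=\partial_L+\db_L$. Its curvature form is $\frac{i}{2\pi}D^2$, and $\db_L^2$ is multiplication by $-2\pi i$ times the $(0,2)$-part of this form. The operator $\Delta''=\db_L\db_L^\star+\db_L^\star\db_L$ is elliptic. Let $N^q(L,\mu)$ be the number of its eigenvalues $\leq\mu$ on $(0,q)$-forms, counted with multiplicity. We need Demailly's spectral asymptotics [Dem85], as extended to non-integrable connections by Laeng [Lae02] (see also [Dem10]).

\begin{The}\label{spec}
Let $L_k$, for $k$ in an infinite set of positive integers, be Hermitian line bundles with unitary connections whose curvature forms $\alpha_k$ satisfy $\alpha_k-k\alpha\to0$ in $C^\infty$. Then, for every $q$,
$$\lim_{\lambda\to0^+}\ \limsup_{k\to\infty}\ \Big|\frac{n!}{k^n}N^q(L_k,\lambda k)-\Mo_q(\alpha)\Big|=0.$$
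\end{The}

\subsection{Descent of the comparison inequality}

\begin{Lem}[cf.\ {[LMMQ26, \S3]}]\label{descent}
Let $r:Y\to X$ be either a surjective holomorphic map between compact manifolds of the same dimension, or the projectivisation of a holomorphic vector bundle. If {\rm (C)} holds on $Y$, it holds on $X$.
\end{Lem}

\pf In the first case, $\Mo_q(r^\star u)=(\deg r)\,\Mo_q(u)$ for every real $(1,1)$-form $u$.

In the second case, let $d$ be the fibre dimension and let $\Theta$ be a closed real $(1,1)$-form on $Y$ that is positive on the fibres. As $\varepsilon\to0^+$,
$$\varepsilon^{-d}(r^\star u+\varepsilon\Theta)^{n+d}\longrightarrow\binom{n+d}{d}\,r^\star u^n\wedge\Theta^d\qquad\mbox{uniformly on }Y.$$
At each point above $X(u,q)$, the form $r^\star u+\varepsilon\Theta$ is non-degenerate of index $q$ for small $\varepsilon$. By dominated convergence, $\varepsilon^{-d}\Mo_q(r^\star u+\varepsilon\Theta)\to c\,\Mo_q(u)$, where $c>0$ does not depend on $u$ or $q$. It remains to apply (C) to $r^\star\alpha+\varepsilon\Theta$ and $r^\star\varphi$. \eop

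\section{Construction of approximately holomorphic sections}\label{sec:sections}

\subsection{Controlling $\db_Ls$ by $\db_L^2s$}

The sections we need must satisfy an estimate whose right-hand side only involves the support of $\db_L^2$. All norms below are $L^2$-norms.

\begin{Prop}\label{space}
Let $L$ be as above, and let $\mu>0$ be at least the $L^2$ operator norm of $\db_L^2$ on sections. There is a vector space $V$ of $W^{1,2}$-sections of $L$ such that
$$\dim V\geq N^0(L,\mu)-N^1(L,20\mu)\quad\mbox{and}\quad\|\db_Ls\|^2\leq\frac1\mu\,\|\db_L^2s\|^2\quad\mbox{for all }s\in V.$$
\end{Prop}

\pf Let $D_0$ and $D_1$ be the maximal closed extensions of $\db_L$ on sections and on $(0,1)$-forms. The domain of $D_0$ is $W^{1,2}$. We use four closed subspaces of the $L^2$-spaces:
\begin{itemize}
\item $F$, spanned by the eigensections of $\Delta''$ with eigenvalues $\leq\mu$;
\item $G$, spanned by the $(0,1)$-eigenforms of $\Delta''$ with eigenvalues $\leq20\mu$;
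\item $P$, the spectral subspace of the self-adjoint operator $D_1^\star D_1$ for the interval $[0,\mu]$;
\item $R:=D_0(F^\perp\cap W^{1,2})$, which is closed because $\|D_0s\|^2\geq\mu\|s\|^2$ on $F^\perp$.
\end{itemize}
Set $P':=P\cap G^\perp$. Its codimension in $P$ is at most $\dim G$.

We claim that the orthogonal projection $P'\to R$ is bounded below. Take $a\in P'$ and write $a=a_1+a_2$, with $a_1=D_0s'\in R$, $s'\in F^\perp$, and $a_2\perp R$. Then
$$\|D_1a_1\|=\|\db_L^2s'\|\leq\mu\|s'\|\leq\sqrt\mu\,\|a\|.$$
Since $a\in P$, also $\|D_1a\|\leq\sqrt\mu\|a\|$. Hence $\|D_1a_2\|\leq2\sqrt\mu\|a\|$. If $s$ is a smooth section with component $s_F$ in $F$, then
$$|\langle D_0s,a_2\rangle|=|\langle D_0s_F,a_2\rangle|\leq\sqrt\mu\,\|s\|\,\|a\|,$$
so $\|D_0^\star a_2\|\leq\sqrt\mu\|a\|$. By ellipticity $a_2\in W^{1,2}$, and the quadratic form of $\Delta''$ at $a_2$ is at most $5\mu\|a\|^2$. The component of $a_2$ in $G^\perp$ therefore has norm at most $\frac12\|a\|$. As $a\in G^\perp$, we get
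$$\|a_2\|^2=\langle a,a_2\rangle\leq\tfrac12\|a\|^2.$$
Thus $\|a_1\|^2\geq\frac12\|a\|^2$, which proves the claim.

It follows that the adjoint map, the orthogonal projection $R\to P'$, is surjective. So to each $s\in F$ we can assign linearly a section $s'\in F^\perp\cap W^{1,2}$ with $D_0(s+s')\perp P'$. The sections $s+s'$ form a space of dimension $\dim F$. Imposing at most $\dim G$ further linear conditions gives a subspace $V$ with $D_0V\perp P$. For $s\in V$, the form $D_0s$ lies in $P^\perp$ and in the domain of $D_1$. Hence $\mu\|D_0s\|^2\leq\|D_1D_0s\|^2=\|\db_L^2s\|^2$. \eop

\subsection{Comparison of Morse integrals}

\begin{Def}
We say that $X$ has {\bf property (S)} if there is a proper closed analytic subset $A\subset X$ such that, for every open neighbourhood $U$ of $A$, every class in $H^2(X,\Oo)$ has a smooth Dolbeault representative with compact support in $U$.
\end{Def}

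This is the support property of [LMMQ26], except that $A$ may have any codimension. Property (S) passes from $X$ to any modification $X'\to X$, because $H^2(X,\Oo)\to H^2(X',\Oo)$ is an isomorphism and the map $X'\to X$ is proper.

\begin{Prop}\label{SC}
On any compact complex manifold, {\rm (S)} implies {\rm (C)}.
\end{Prop}

\pf {\it Step 1: the case of a smooth weight $\psi\geq0$ that vanishes on a neighbourhood $U$ of $A$.}

Choose closed real $2$-forms $e_1,\dots,e_b$ representing a basis of the image of $H^2(X,\Z)$ in $H^2(X,\R)$. Each $e_j^{0,2}$ is $\db$-closed. By (S), there is a $(0,1)$-form $\gamma_j$ such that $e_j^{0,2}-\db\gamma_j$ is supported in $U$. After replacing $e_j$ by $e_j-d(\gamma_j+\bar\gamma_j)$, we may assume that $e_j^{0,2}$ is supported in $U$.

Let $\sum x_je_j$ be De Rham cohomologous to $\alpha$. By Dirichlet's theorem, there are integers $p_{j,k}$ with $p_{j,k}-kx_j\to0$ for all $j$, as $k$ runs through some infinite set. The forms
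$$\alpha_k:=k\alpha+\sum_j(p_{j,k}-kx_j)\,e_j$$
have integral classes, so they are the curvature forms of unitary connections $D_k$ on Hermitian line bundles $(L_k,h_k)$. We have $\alpha_k-k\alpha\to0$ in $C^\infty$. Moreover, $\db_k^2$ is multiplication by a form that is supported in $U$ and has sup-norm $\varepsilon_k\to0$.

Let $L_k'$ be the same bundle with the metric $h_ke^{-k\psi}$ and the unitary connection $D_k-k\partial\psi$. Its $(0,1)$-connection is still $\db_k$, and its curvature form is $\alpha_k+k\,dd^c\psi$.

Fix $\lambda>0$. For $k$ large, let $V_k$ be given by Proposition \ref{space} for $L_k$ with $\mu=\lambda k$. Since $\psi\geq0$ on $X$ and $\psi=0$ on $U$, every $s\in V_k$ satisfies
$$\int_X|\db_ks|^2e^{-k\psi}\leq\int_X|\db_ks|^2\leq\frac{\varepsilon_k^2}{\lambda k}\int_U|s|^2\leq\frac{\varepsilon_k^2}{\lambda k}\int_X|s|^2e^{-k\psi}.$$
By the min-max principle for $L_k'$, for $k$ large,
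$$N^0(L_k,\lambda k)-N^1(L_k,20\lambda k)\leq\dim V_k\leq N^0(L_k',\lambda k).$$
Theorem \ref{spec} now gives $\Mo(\alpha)\leq\Mo_0(\alpha+dd^c\psi)$.

\medskip
{\it Step 2: an arbitrary $\varphi$.} We may assume $\varphi\geq0$. Let $w:=\log\sum_{j}\chi_j\sum_l|g_{j,l}|^2$, where $(\chi_j)$ is a finite partition of unity and the $g_{j,l}$ generate the ideal of $A$ near the support of $\chi_j$. Let $\rho:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Step 1 applies to $\psi_t:=\rho(w/t)\,\varphi$ for every $t\geq1$, and $\psi_t=\varphi$ on $\{w>-t\}$. So it suffices to show that
\begin{equation}\label{cut}
\int_{\{w\leq-t\}}|(\alpha+dd^c\psi_t)^n|\longrightarrow0\qquad\mbox{as }t\to\infty.
\end{equation}

We compute on a log resolution of the ideal of $A$, equipped with a fixed Hermitian metric. There, $w$ is locally $\sum a_i\log|z_i|^2$ plus a smooth function, with $a_i\geq0$. In particular $dd^cw$ is bounded off the poles. Therefore
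$$\alpha+dd^c\psi_t=u_t+i\partial w\wedge\bar\gamma_t+i\gamma_t\wedge\db w+c_t\,i\partial w\wedge\db w,$$
where $u_t=O(1)$, $\gamma_t=O(1/t)$ and $c_t=O(1/t^2)$. Both $\gamma_t$ and $c_t$ vanish outside $\{-2t\leq w\leq-t\}$. Each term of the $n$-th power contains $\partial w$ at most once and $\db w$ at most once. So the integral in (\ref{cut}) is at most
$$C\,\mbox{vol}\{w\leq-t\}+\frac{C}{t^2}\int_{\{-2t\leq w\leq-t\}}|\partial w|^2.$$
On the last domain, $|z_i|\geq e^{-Ct}$ whenever $a_i>0$. The last integral is thus $O(t)$, and (\ref{cut}) follows. \eop

\section{Threefolds covered by curves}\label{sec:curves}

\subsection{Families of $K$-negative curves}

In dimension three, $H^2(X,\Oo)$ is dual to $H^1(X,K_X)$, and a class of degree one can be tested on curves. The first half of the next proof is modelled on the injectivity of the Penrose transform (cf.\ [Hit80]).

\begin{Prop}\label{negative}
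A compact threefold $X$ swept out by $K$-negative curves has property {\rm (S)}, with $A$ a finite union of curves.
\end{Prop}

\pf Call a holomorphic map $f:C\to X$ from a compact connected Riemann surface {\it negative} if $\deg f^\star K_X<0$. For such a map, $\db$ is injective on sections of $f^\star K_X$.

Let $\sigma$ be a smooth $\db$-closed $K_X$-valued $(0,1)$-form on $X$, and let $\Phi$ be a finite set of negative maps. Say that $\sigma$ is {\it $\Phi$-trivial} if:
\begin{itemize}
\item for each $f\in\Phi$, we have $f^\star\sigma=\db s_f$ for a smooth section $s_f$ of $f^\star K_X$, necessarily unique;
\item $s_f(p)=s_g(q)$ whenever $f,g\in\Phi$ and $f(p)=g(q)$.
\end{itemize}
Exact forms are $\Phi$-trivial. So the $\Phi$-trivial forms define a subspace $N_\Phi$ of the finite-dimensional space $H^1(X,K_X)$, and $N_\Phi$ decreases as $\Phi$ grows. Fix $\Phi$ with $\dim N_\Phi$ minimal.

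\medskip
{\it Step 1: $N_\Phi=0$.} Let $\sigma$ be $\Phi$-trivial. By minimality, it is $\Phi'$-trivial for every finite $\Phi'\supset\Phi$. The images of the negative maps cover $X$. Hence there is a set-theoretic section $s$ of $K_X$ over $X$ with $s\circ f=s_f$ for every negative $f$.

Given $x\in X$, take $F:\mathcal Y\to X$ as in Definition \ref{swept}, and let $t_1,\dots,t_m$ be the coordinates of the base $\Delta^m$. On each fibre,
$$s\circ F=(\db^\star\db)^{-1}\db^\star(F^\star\sigma).$$
The fibrewise operators $\db^\star\db$ form a smooth family of invertible elliptic operators, so $s\circ F$ is smooth on $\mathcal Y$. The $\db$-closed form $F^\star\sigma-\db(s\circ F)$ vanishes along the fibres. It can therefore be written as $\sum_j\gamma_j\,d\bar t_j$, where the $\gamma_j$ are smooth sections of $F^\star K_X$ over $\mathcal Y$. Closedness makes each $\gamma_j$ holomorphic on the fibres, so $\gamma_j=0$.

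Thus $\db(s\circ F)=F^\star\sigma$. Since $F$ is a submersion at a point above $x$, the section $s$ is smooth near $x$ and $\db s=\sigma$ there. As $x$ is arbitrary, $\sigma$ is exact.

\medskip
{\it Step 2.} Let $A$ be the union of the images of the maps in $\Phi$, and let $U$ be an open neighbourhood of $A$. Suppose that $\int_X\sigma\wedge\beta=0$ for every smooth $\db$-closed $(0,2)$-form $\beta$ with compact support in $U$. By Serre duality, it suffices to show that $\sigma$ is exact.

Dolbeault cohomology with compact supports in $U$ can be computed with either smooth forms or currents. So $\sigma$ also annihilates every $\db$-closed $(0,2)$-current with compact support in $U$. These currents are precisely the continuous linear forms on $C^\infty_{0,1}(U,K_X)$ that vanish on exact forms. By the Hahn-Banach theorem, $\sigma=\lim\db u_j$ in $C^\infty(U)$ for some smooth sections $u_j$ of $K_X$ over $U$.

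For $f\in\Phi$, ellipticity and injectivity give an estimate $\|u\|_{C^0}\leq C\|\db u\|_{C^1}$ for sections of $f^\star K_X$. Hence $u_j\circ f$ converges uniformly to a solution $s_f$ of $\db s_f=f^\star\sigma$. If $f(p)=g(q)$, then $s_f(p)$ and $s_g(q)$ are limits of the same sequence. So $\sigma$ is $\Phi$-trivial, and it is exact by Step 1. \eop

\subsection{Fibrations over a surface}

The base of such a fibration may contain no curves at all. The missing analytic set is then supplied by a hyperplane at infinity.

\begin{Prop}\label{fibred}
Let $X$ be a compact threefold with a dominant meromorphic map onto a compact surface. There are a modification $X'\to X$ and a holomorphic vector bundle $W$ on $X'$ such that $\Proj(W)$ has property {\rm (S)}.
\end{Prop}

\pf By resolution of singularities and Stein factorisation, we may assume that the map is a holomorphic map $\pi:X\to B$ with connected fibres onto a smooth surface. Only finitely many fibres have dimension two. Blow up their images in $B$ and modify $X$ accordingly. Then all two-dimensional fibres lie over an effective divisor $D\subset B$, possibly zero. The coherent sheaf $R^2\pi_\star\Oo$ is supported in $D$. So it is annihilated by $h^m$ for some $m$, where $h$ is the canonical section of $\Oo(D)$.

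Let $B^0$ be the complement in $B$ of $D$, of the critical values of $\pi$ and of one more point. Put $X^0:=\pi^{-1}(B^0)$. The sheaf
$$E:=(R^1\pi_\star\Oo\otimes\Oo(mD))^{\star\star}$$
is reflexive on a smooth surface, hence locally free. On $B^0$, multiplication by $h^m$ identifies $R^1\pi_\star\Oo$ with $E$. Since $B^0$ is a connected non-compact surface, $H^2(B^0,\mathcal F)=0$ for every coherent sheaf $\mathcal F$ [Siu69]. The Leray spectral sequence therefore gives an isomorphism and a surjection
\begin{equation}\label{leray}
H^2(X^0,\Oo)\simeq H^1(B^0,E),\qquad H^1(X^0,\pi^\star E^\star)\twoheadrightarrow H^0(B^0,E^\star\otimes E).
\end{equation}
Choose $\tau\in H^1(X^0,\pi^\star E^\star)$ that maps to the identity of $E$.

Let $\beta\in H^2(X,\Oo)$. The class $h^m\beta\in H^2(X,\pi^\star\Oo(mD))$ has zero image in $H^0(B,R^2\pi_\star\Oo\otimes\Oo(mD))$. It thus determines an element of $H^1(B,R^1\pi_\star\Oo\otimes\Oo(mD))$, whose image in $H^1(B,E)$ we call $\xi$. The isomorphism in (\ref{leray}) sends $\beta_{|X^0}$ to $\xi_{|B^0}$. By the compatibility of the spectral sequence with cup products,
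\begin{equation}\label{cup}
\beta_{|X^0}=\pm\,\pi^\star\xi\cup\tau.
\end{equation}

Apply this to a basis $\beta_1,\dots,\beta_l$ of $H^2(X,\Oo)$. The classes $\pi^\star\xi_1,\dots,\pi^\star\xi_l$ define an extension over the whole of $X$:
$$0\to\pi^\star E^{\oplus l}\to W\to\Oo\to0.$$
Let $Y=\Proj(W)$ be the bundle of lines in $W$, and let $H=\Proj(\pi^\star E^{\oplus l})\subset Y$. Over $Y\setminus H$, the tautological line splits the extension, so all the $\xi_j$ pull back to zero there. Let $A$ be the union of $H$ and the preimage of $B\setminus B^0$. By (\ref{cup}) and the equality $H^2(Y,\Oo)=H^2(X,\Oo)$, every $\db$-closed $(0,2)$-form $\beta$ on $Y$ equals $\db\gamma$ on $Y\setminus A$ for some $\gamma$.

Given a neighbourhood $U$ of $A$, choose a smooth function $\chi$ that vanishes near $A$ and equals $1$ near $Y\setminus U$. Then $\beta-\db(\chi\gamma)$ is supported in $U$. \eop

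\section{The positive current}\label{sec:current}

The argument below is Lamari's duality [Lam99], with the refinement of Tosatti [Tos26] that keeps track of the determinant. It is used in the K\"ahler case in [LMMQ26, \S5]. We include a proof valid on any compact complex manifold.

\begin{Prop}\label{current}
Suppose that $\Mo_0(\alpha+dd^c\varphi)\geq v>0$ for all smooth $\varphi$. For every smooth positive volume form $\nu$ of mass $v$, there is a closed positive current $T\in\{\alpha\}$ with $T_{ac}^n\geq\nu$ almost everywhere.
\end{Prop}

\pf Every positive definite $(n-1,n-1)$-form $\Xi$ equals $\omega^{n-1}$ for a unique Hermitian metric $\omega$ [Mic82]. Set
$$Q(\Xi):=\int_X\nu^{1/n}(\omega^n)^{1-1/n}.$$
In local coordinates, write $u^n=(\det u)\,d\lambda$ and $u\wedge\Xi=\frac1n\mbox{tr}(u\,\Xi)\,d\lambda$ for $(1,1)$-forms $u$. This identifies $\Xi$ with a positive Hermitian matrix, and the integrand of $Q$ becomes $(\frac{\nu}{d\lambda}\det\Xi)^{1/n}d\lambda$. By Minkowski's inequality, $Q$ is superadditive. It is also positively homogeneous of degree one.

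Suppose that $dd^c\omega^{n-1}=0$. We can then solve the linear equation
$$(\alpha+dd^c\varphi)\wedge\omega^{n-1}=c\,\omega^n,\qquad c:=\frac{\int_X\alpha\wedge\omega^{n-1}}{\int_X\omega^n}.$$
The set where $\alpha+dd^c\varphi>0$ is non-empty, so $c>0$. On this set, $(\alpha+dd^c\varphi)^n\leq c^n\omega^n$ by the arithmetic-geometric mean inequality. Hence $v\leq c^n\int_X\omega^n$, and H\"older's inequality gives
\begin{equation}\label{gaud}
\int_X\alpha\wedge\omega^{n-1}\geq v^{1/n}\Big(\int_X\omega^n\Big)^{1-1/n}\geq Q(\omega^{n-1}).
\end{equation}

For an arbitrary smooth real $(n-1,n-1)$-form $\Xi$, put
$$p(\Xi):=\inf\Big\{\int_X\alpha\wedge\Gamma-Q(\Gamma-\Xi)\ ;\ dd^c\Gamma=0,\ \Gamma-\Xi>0\Big\}.$$
Admissible forms $\Gamma$ exist, because there is a positive definite $dd^c$-closed form $\Gamma_0$ [Gau77]. If $\Gamma$ is admissible for $\Xi$ and $\Gamma'$ for $-\Xi$, the sum of the two corresponding expressions is non-negative, by superadditivity and (\ref{gaud}) applied to $\Gamma+\Gamma'$. So $p$ is finite, and it is sublinear. The Hahn-Banach theorem provides a linear functional $T\leq p$.

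If $\Xi>0$, the choice $\Gamma=0$ gives $p(-\Xi)\leq-Q(\Xi)$, that is, $T(\Xi)\geq Q(\Xi)$. Thus $T$ is a positive $(1,1)$-current. Take $\Xi=f\,\Xi_0+\varepsilon\Gamma_0$, where $f\geq0$ is supported in a chart and $\Xi_0$ is a constant positive matrix, and let $\varepsilon\to0$. We obtain
$$\tfrac1n\,\mbox{tr}(T_{ac}\,\Xi_0)\geq\Big(\frac{\nu}{d\lambda}\det\Xi_0\Big)^{1/n}\qquad\mbox{almost everywhere.}$$
The infimum over a countable dense set of matrices $\Xi_0$ of determinant one gives $T_{ac}^n\geq\nu$.

If $dd^c\Xi=0$, the choices $\Gamma=\pm\Xi+\varepsilon\Gamma_0$ give $p(\pm\Xi)\leq\pm\int_X\alpha\wedge\Xi$. So $T-\alpha$ annihilates all $dd^c$-closed forms. It is therefore closed, and it is $dd^c$-exact by the duality between Bott-Chern and Aeppli cohomology. \eop

\noindent{\it Proof of Theorem \ref{B}.} Choose a modification $X_1\to X_0$ such that the induced map $X_1\to X$ is holomorphic. In case $(a)$, $X_0$ has property (S) by Proposition \ref{negative}, and hence so does $X_1$. In case $(b)$, Proposition \ref{fibred} gives (S) on a projective bundle over a modification of $X_1$. In both cases, Proposition \ref{SC} and Lemma \ref{descent} give (C) on $X$. Proposition \ref{current}, with $v=\Mo(\alpha)$, completes the proof. \eop

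\section{Twistor spaces}\label{sec:twistor}

We first recall some standard facts (see [AHS78], [Mic82], [FP09]). Let $(M,g)$ be anti-self-dual, with scalar curvature $s$. Let $\mathcal R$ be its curvature operator, normalised to be the identity on the unit sphere. A point of the twistor space $\pi:Z\to M$ is an orthogonal complex structure $J$ on a tangent space of $M$, compatible with the orientation. Its K\"ahler form $\omega_J\in\Lambda^+$ satisfies $|\omega_J|^2=2$. The complex manifold $Z$ depends only on the conformal class of $g$.

The Levi-Civita connection splits $TZ$ into horizontal and vertical complex subbundles. Let $\theta$ be the form equal to $\pi^\star\omega_J$ at $J$. Let $\eta$ be the round area form of the fibres, of total area $4\pi$, extended by zero horizontally. Then:
\begin{itemize}
\item $\theta$ and $\eta$ are semi-positive $(1,1)$-forms, and $\theta^2=2\,\pi^\star dV_g$;
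\item $d(\theta\wedge\eta)=0$, which is the statement that the twistor metrics are balanced;
\item the form $e$ equal to $\eta+\pi^\star\mathcal R(\omega_J)$ at $J$ is closed, since it is a multiple of the curvature form of the vertical bundle.
\end{itemize}
Since $W^+=0$, the self-dual part of $\mathcal R(\omega_J)$ is $\frac{s}{12}\omega_J$. Anti-self-dual forms pull back to $(1,1)$-forms, so $e$ has type $(1,1)$. By the Leray-Hirsch theorem,
\begin{equation}\label{LH}
H^2(Z,\R)=\pi^\star H^2(M,\R)\oplus\R\,[e].
\end{equation}

The next lemma is a form of the degree computation behind the vanishing theorems of [Gau91].

\begin{Lem}\label{exact}
If $b_+(M)>0$, then $Z$ carries a smooth, nowhere vanishing, semi-positive $(2,2)$-form $S$ that is $d$-exact.
\end{Lem}

\pf Rescaling $g$ by the square of a first eigenfunction of the conformal Laplacian, we may assume that $s>0$, $s=0$ or $s<0$ everywhere. On self-dual $2$-forms, the Weitzenb\"ock formula reads $\Delta=\nabla^\star\nabla+\frac s3$. So $s>0$ would force $b_+(M)=0$. Thus $s\leq0$, and we put
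$$S:=\theta\wedge\eta+\lambda\,\theta^2,\qquad\lambda:=-\frac{1}{12\,\mbox{vol}(M)}\int_Ms\,dV_g\geq0.$$
This form is closed, semi-positive and nowhere zero. We have
$$\int_Ze\wedge S=4\pi\int_M\Big(\frac s6+2\lambda\Big)dV_g=0.$$
For a $2$-form $a$ on $M$, we have $\pi^\star a\wedge\theta^2=0$ for degree reasons. Also $\int_Z\pi^\star a\wedge\theta\wedge\eta=0$, because $\omega_J$ has mean zero on each fibre. By (\ref{LH}) and Poincar\'e duality, $S$ is exact. \eop

\noindent{\it Proof of Theorem \ref{A}.} Choose a compact manifold $X'$ with modifications $f:X'\to X$ and $r:X'\to Z$. Put $\alpha':=f^\star\alpha$, so that $\Mo(\alpha')=\Mo(\alpha)>0$. Since $Z$ is swept out by $K$-negative curves, Theorem \ref{B} gives a closed positive current $T$ on $X'$ whose absolutely continuous part is positive definite almost everywhere. The same is then true of $r_\star T$ on $Z$.

If $b_+(M)>0$, the form $S$ of Lemma \ref{exact} would satisfy
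$$0=\int_Zr_\star T\wedge S\geq\int_Z(r_\star T)_{ac}\wedge S>0.$$
Hence $b_+(M)=0$.

Every harmonic $2$-form on $M$ is now anti-self-dual. By (\ref{LH}), every class in $H^2(Z,\R)$ has a representative of type $(1,1)$. The same holds on $X'$, since $H^2(X',\R)$ is spanned by $r^\star H^2(Z,\R)$ and the classes of the exceptional divisors. Let $e_1,\dots,e_b$ be closed real $(1,1)$-forms representing a basis of $H^2(X',\R)$.

The integrand of $\Mo$ is a continuous function of the form, so $\Mo(\alpha'+\sum t_je_j)>0$ for all small $t\in\R^b$. The parameters $t$ for which this form has a rational class are dense. Therefore $\alpha'$ is a convex combination of finitely many closed $(1,1)$-forms $u_l$ with rational classes and with $\Mo(u_l)>0$.

A positive multiple of each $u_l$ is the curvature form of a holomorphic Hermitian line bundle, which is big by [Dem85]. So $X'$ and $X$ are Moishezon, and each $\{u_l\}$ contains a K\"ahler current [JS93]. By convexity, $\{\alpha'\}$ contains a K\"ahler current, and its direct image under $f$ is a K\"ahler current in $\{\alpha\}$. Finally, as $X$ is Moishezon, Theorem \ref{moish} gives $\mbox{Vol}\{\alpha\}\geq\Mo(\alpha)$. \eop

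\bigskip
\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AHS78] M.F. Atiyah, N.J. Hitchin, I.M. Singer --- {\it Self-duality in Four-dimensional Riemannian Geometry} --- Proc. Roy. Soc. London A {\bf 362} (1978), 425--461.

[Bou02] S. Boucksom --- {\it On the Volume of a Line Bundle} --- Internat. J. Math. {\bf 13} (2002), 1043--1063.

[BDPP13] S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Alg. Geom. {\bf 22} (2013), 201--248.

[Cam91] F. Campana --- {\it On Twistor Spaces of the Class $\mathcal C$} --- J. Diff. Geom. {\bf 33} (1991), 541--549.

[Dem85] J.-P. Demailly --- {\it Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie} --- Ann. Inst. Fourier {\bf 35} (1985), 189--229.

[Dem10] J.-P. Demailly --- {\it Holomorphic Morse Inequalities and Asymptotic Cohomology Groups: a Tribute to Bernhard Riemann} --- Milan J. Math. {\bf 78} (2010), 265--277.

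[DP04] J.-P. Demailly, M. P\u{a}un --- {\it Numerical Characterization of the K\"ahler Cone of a Compact K\"ahler Manifold} --- Ann. of Math. {\bf 159} (2004), 1247--1274.

[FP09] J. Fine, D. Panov --- {\it Symplectic Calabi-Yau Manifolds, Minimal Surfaces and the Hyperbolic Geometry of the Conifold} --- J. Diff. Geom. {\bf 82} (2009), 155--205.

[Gau77] P. Gauduchon --- {\it Le th\'eor\`eme de l'excentricit\'e nulle} --- C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

[Gau91] P. Gauduchon --- {\it Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale} --- Ann. Scuola Norm. Sup. Pisa {\bf 18} (1991), 563--629.

[Hit80] N.J. Hitchin --- {\it Linear Field Equations on Self-dual Spaces} --- Proc. Roy. Soc. London A {\bf 370} (1980), 173--191.

[JS93] S. Ji, B. Shiffman --- {\it Properties of Compact Complex Manifolds Carrying Closed Positive Currents} --- J. Geom. Anal. {\bf 3} (1993), 37--61.

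[Lae02] L. Laeng --- {\it Estimations spectrales asymptotiques en g\'eom\'etrie hermitienne} --- Th\`ese, Universit\'e Joseph Fourier, Grenoble (2002).

[Lam99] A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263--285.

[LMMQ26] B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv:2612.11167.

[Mic82] M.L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261--295.

[Pop13] D. Popovici --- {\it Transcendental K\"ahler Cohomology Classes} --- Publ. RIMS {\bf 49} (2013), 313--360.

[Pop16] D. Popovici --- {\it Sufficient Bigness Criterion for Differences of Two Nef Classes} --- Math. Ann. {\bf 364} (2016), 649--655.

[Siu69] Y.-T. Siu --- {\it Analytic Sheaf Cohomology Groups of Dimension $n$ of $n$-dimensional Noncompact Complex Manifolds} --- Pacific J. Math. {\bf 28} (1969), 407--411.

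[Tau92] C.H. Taubes --- {\it The Existence of Anti-self-dual Conformal Structures} --- J. Diff. Geom. {\bf 36} (1992), 163--253.

[Tos26] V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv:2608.30153.

[WN19] D. Witt Nystr\"om --- {\it Duality between the Pseudoeffective and the Movable Cone on a Projective Manifold} --- J. Amer. Math. Soc. {\bf 32} (2019), 675--689.

}

\end{document}
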